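\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calT}{\mathcal T}
\newcommand{\calO}{\mathcal O}

\title{The Mean-Field Bounded Confidence Model\\ With Heterogeneous Thresholds Need Not Converge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the heterogeneous Deffuant--Weisbuch model, peers with opinions in an interval of length one meet in pairs, and each moves towards the other if their disagreement does not exceed its own threshold. Every finite population is known to converge almost surely. We settle the corresponding question for the mean-field, or density-based, equation: the opinion distribution converges for all initial laws with thresholds at least $r$ if and only if $r\ge 1/2$. This holds for every value of the confidence factor. For $r<1/2$ we obtain solutions whose variance tends to zero while their mean oscillates forever. Three arbitrarily close threshold values, independent of the initial opinions, are enough, and for $r$ near $1/2$ oscillations occur for a weakly open set of initial laws with a prescribed threshold distribution. Both halves of the proof use convex functions supported near the ends of the opinion range, which continue to dissipate although the mean is not conserved.
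\end{abstract}

\noindent\emph{Keywords:} Opinion dynamics; bounded confidence; heterogeneous thresholds; kinetic equation; convexity; oscillations.

\smallskip
\noindent MSC2020: 91D30, 45G10, 45M05, 82C40.

\section{Introduction}

In the model of Deffuant \emph{et al.}~\cite{deffuant}, peers holding real-valued opinions meet in random pairs, and compromise when their opinions differ by at most a threshold. When all peers have the same threshold, influence is mutual and the mean opinion is conserved. The equation for an infinite population was studied by Ben-Naim, Krapivsky and Redner~\cite{bkr}. G\'omez-Serrano, Graham and Le Boudec~\cite{ggl} derived it from the finite model. They also showed that the integral of every convex function decreases along its solutions, and deduced that every solution converges to finitely many clusters. Como and Fagnani~\cite{como} treated a related class of equations.

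Weisbuch \emph{et al.}~\cite{weisbuch} allowed each peer its own threshold. An open-minded peer may then follow a closed-minded one who ignores it, and the mean can drift. Convergence of the finite heterogeneous model remained open for about twenty years. Chen, Su, Mei and Bullo proved almost sure convergence, first when peers move at least half way~\cite{chen1} and then in general~\cite{chen2}.

The infinite-population equation with heterogeneous thresholds was formulated by Lorenz \cite[Definition~2]{lorenz07}. Computing with a discretization of it, he found that a small closed-minded group can drag a large cluster over a long distance. He observed convergence, and pointed out that a proof was lacking \cite[Sections~3 and~4]{lorenz10}. To our knowledge, it has not been decided whether the solutions of this equation always converge.

Other kinds of persistent motion are known. Mathias, Huet and Deffuant~\cite{mathias} reported that, in the presence of extremists, individual opinions can keep fluctuating while their density is stationary. For the synchronous Hegselmann--Krause model with heterogeneous bounds, finite systems that do not converge were recently found by Etesami and Touri~\cite{etesami} and by Hegarty, Ognissanti and Wedin~\cite{hegarty}. A cluster moving back and forth between two extreme opinions is constructed in~\cite{osc}, for models in which the confidence bound varies with the opinion. For the model considered here there can be no finite example, by~\cite{chen2}.

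We prove that all solutions with thresholds at least $r$ converge if and only if $r\ge1/2$.

For $r<1/2$, our solutions consist of one large cluster and two small groups of closed-minded extremists, one on each side. When the cluster comes close to one group, it gradually absorbs it. The opposite group is then heard by very few peers, so it takes over only when the first group has become much smaller than itself. As soon as the cluster starts to retreat, many more peers hear the opposite group, which pulls the cluster all the way across. The roles are now exchanged, and since neither group ever disappears, the process goes on forever.

\begin{remark}
Two features of the equation must be dealt with.
\begin{enumerate}
\item Most convex functions, the variance included, are no longer monotone. The proofs in~\cite{chen1,chen2} wait for a favorable sequence of meetings, which has no counterpart in a deterministic equation.
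\item No peer is stubborn. A peer drawn towards the extremists comes within their range and influences them in turn. The extremist groups must therefore be controlled in relative terms, for all time, while their masses tend to zero.
\end{enumerate}
\end{remark}

We use the pairwise convexity inequality of~\cite{ggl}, together with the fact that a one-sided compromise always ends far from both opinions involved. Convex functions supported near the ends of the opinion range thus still decrease, and their dissipation bounds our error terms over the whole time axis.

Section~\ref{s-model} gives the model and the main result, and Section~\ref{s-convex} the convexity identities. Section~\ref{s-stab} shows that a small variance stays small. Section~\ref{s-conv} treats convergence and Section~\ref{s-osc} oscillations. All proofs are in Appendix~\ref{s-proofs}.

\section{Heterogeneous model, and main result}\label{s-model}

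We center the opinion interval, and take it to be $[-\frac12,\frac12]$. The \emph{confidence factor} $w\in(0,1)$ is fixed, and we set
\[
v=1-w,\qquad \kappa=\min(v,w).
\]
A peer has an opinion $x$ and a constant \emph{threshold} $\theta\in(0,1]$. It \emph{hears} an opinion $y$ if $|x-y|\le\theta$. On meeting a peer whose opinion $y$ it hears, it moves to $wx+vy$. We choose the time unit so that each peer has meetings at rate one.

\begin{definition}
A family $(m(t),t\ge0)$ of probability measures on $[-\frac12,\frac12]\times(0,1]$ is a \emph{solution} if, for every bounded measurable $h$,
\begin{equation}\label{e-main}
\frac{d}{dt}\E\, h(X,\Theta)=\E\bigl[h(X^*,\Theta)-h(X,\Theta);\ |X-Y|\le\Theta\bigr],\qquad X^*=wX+vY,
\end{equation}
where $(X,\Theta)$ and $(Y,\Theta')$ are independent with law $m(t)$. We call them the \emph{listener} and the \emph{speaker}. The law of $X$ is the \emph{opinion distribution}.
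\end{definition}

The equation has the form $m'=K(m,m)-m$, where $K$ is bilinear and maps pairs of probability measures to probability measures. Picard iteration in
\[
m(t)=\exp(-t)\,m(0)+\int_0^t\exp(s-t)\,K(m(s),m(s))\,ds
\]
gives a unique global solution for each initial law. It is $C^1$ for the total variation norm, and
\begin{equation}\label{e-persist}
m(t)\ge\exp(s-t)\,m(s),\qquad s\le t.
\end{equation}
The law $\rho$ of $\Theta$ is constant, and an interval that carries the initial opinions carries them at all times.

\begin{theorem}\label{t-main}
Let $w\in(0,1)$ and $r\in(0,1]$. The opinion distribution converges weakly as $t\to\infty$, for every solution with thresholds in $[r,1]$, if and only if $r\ge\frac12$.
\end{theorem}

This follows from Theorem~\ref{t-conv} and Corollary~\ref{c-three}.

From now on, thresholds are at least $r>0$ and opinions lie in $[-A,A]$, with $A\le\frac12$. The mean and variance of $X$ are $M$ and $V$, and we omit the time argument when it is clear. The equation is invariant under $x\mapsto-x$, so every statement has a mirror image.

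\section{Convexity and moments}\label{s-convex}

A meeting in which the listener moves is either \emph{two-sided} or \emph{one-sided}:
\[
\calT=\{|X-Y|\le\min(\Theta,\Theta')\},\qquad \calO=\{\Theta'<|X-Y|\le\Theta\}.
\]
Every pair at distance at most $r$ is two-sided. Hence $|X-Y|>r$ on $\calO$, and
\begin{equation}\label{e-land}
\min(X,Y)+\kappa r\le X^*\le\max(X,Y)-\kappa r\qquad\text{on }\calO.
\end{equation}
Let $\calO_\pm=\calO\cap\{\pm(Y-X)>0\}$, and define the rightward and leftward \emph{forces}
\[
F_\pm=v\,\E\bigl[|Y-X|;\calO_\pm\bigr],\qquad F=F_++F_-.
\]
They satisfy $vr\,\P(\calO_\pm)\le F_\pm\le\P(\calO_\pm)$.

For a convex function $\varphi$, let
\[
D_\varphi(x,y)=\varphi(x)+\varphi(y)-\varphi(wx+vy)-\varphi(wy+vx).
\]
This is non-negative, which is the inequality used in~\cite{ggl}. For $\varphi(x)=(x-k)^+$ we write $D_k$. It vanishes unless $k$ lies between $x$ and $y$, and
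\begin{equation}\label{e-hinge}
D_k(x,y)=\min\{x-k,\ k-y,\ \kappa(x-y)\},\qquad y\le k\le x.
\end{equation}

\begin{proposition}\label{p-convex}
For every continuous convex $\varphi$,
\begin{equation}\label{e-convex}
\frac d{dt}\E\,\varphi(X)=-\tfrac12\E[D_\varphi(X,Y);\calT]+\E[\varphi(X^*)-\varphi(X);\calO].
\end{equation}
In particular $M'=F_+-F_-$ and, with $Q=\E[(X-Y)^2;\calT]$,
\begin{align}
V'&=-vwQ+\E[(X^*-M)^2-(X-M)^2;\calO]\label{e-var}\\
&\le-2vwV+2\P(|X-Y|>r).\label{e-var2}
\end{align}
Moreover, for $\phi(x)=(|x|-A+\kappa r)^+$, the function $\Phi=\E\,\phi(X)$ is non-increasing, with
\begin{equation}\label{e-edge}
\Phi'=-\tfrac12\E[D_\phi(X,Y);\calT]-\E[\phi(X);\calO].
\end{equation}
\end{proposition}

\section{Stability of near consensus}\label{s-stab}

In this section,
\begin{equation}\label{e-delta}
0<\delta\le\kappa^2r/100,\qquad A=r\ \text{ or }\ A=r+\delta.
\end{equation}
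Given $\gamma>0$, an opinion in $[-A,A]$ is \emph{central} if it is within $\gamma$ of the current mean.

The first result says that a cluster which is heard by everybody on its right cannot spread out, and cannot move to the right.

\begin{lemma}\label{l-side}
Let $0<\gamma\le\kappa r/10$. There are $\eps_\gamma,C_\gamma>0$, depending only on $w,r,\gamma$, with the following property. Assume that $V(s)\le\eps_\gamma$ and that, throughout $[s,t]$, every central opinion is within $r$ of every point of $(r-A,A]$. Then
\[
V(t)\le C_\gamma V(s),\qquad M(t)\le M(s)+C_\gamma V(s).
\]
\end{lemma}

The geometric assumption holds if $A=r$ and $M\ge\gamma$. It also holds if $A=r+\delta$, $\gamma=\delta/2$ and $M\in[3\delta/2,2\delta]$. Near the middle of the interval we use $\Phi$ instead, and obtain a bound for all time.

\begin{proposition}\label{p-trap}
There are $\eps_0,C>0$, depending only on $w,r,\delta$, such that the following holds whenever $V(s)\le\eps_0$.
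\begin{enumerate}
\item If $|M(s)|\le3\delta/2$, then $|M(t)|\le2\delta$ and $V(t)\le CV(s)$ for all $t\ge s$.
\item If $A=r$, then $V(t)\le CV(s)$ for all $t\ge s$, whatever the value of $M(s)$.
\end{enumerate}
\end{proposition}

\section{Long-time behavior for thresholds at least one half}\label{s-conv}

\begin{theorem}\label{t-conv}
If all thresholds are at least $\frac12$, then the opinion distribution converges weakly. Its limit consists of at most three atoms, at mutual distances at least $\frac12$.
\end{theorem}

There are two cases. If the variance ever becomes small, Section~\ref{s-stab} applies. If it stays away from zero, we show that the total force $\int_0^\infty F$ is finite. The convexity argument of~\cite{ggl} then goes through with an integrable error.

\section{Long-time behavior for smaller thresholds}\label{s-osc}

\subsection{Perpetual oscillations}

Let $r<\frac12$, let $0<\delta\le\min(\kappa^2r/100,\frac12-r)$, and let $A=r+\delta$. The tail of the threshold law is denoted by
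\[
\tau(u)=\P(\Theta\ge r+u),\qquad u\in\mathbb R.
\]
The right and left \emph{extremists} are the peers in the sets $Z_\pm=\{\pm X\ge A-10\delta\}$. Put
\[
e_\pm=\P(Z_\pm),\qquad U_\pm=(A\mp X)+(\Theta-r),\qquad \bar u_\pm=\E[U_\pm\mid Z_\pm].
\]
On $Z_\pm$ we have $0\le U_\pm\le1$. A right extremist hears exactly the opinions $y\ge\delta-U_+$. Thus $\bar u_+$ is small when most right extremists are very close to $A$ and have thresholds very close to $r$.

\begin{definition}
A law on $[-A,A]\times[r,1]$ is \emph{$\eps$-admissible} if $|M|\le\delta$, $V\le\eps$, $e_\pm>0$ and $\bar u_\pm\le\eps$.
\end{definition}

\begin{theorem}\label{t-osc}
There are $\eta\in(0,\delta/12]$ and $\sigma\in(0,1)$, depending only on $w,r,\delta$, with the following property. Let $\rho$ be a threshold law on $[r,1]$ such that
\begin{equation}\label{e-tail}
\tau(4\delta)>0,\qquad \tau(2\delta-3\eta)\le\sigma\,\tau(2\delta-4\eta).
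\end{equation}
Then there is $\eps>0$ such that every solution with threshold law $\rho$, with an $\eps$-admissible initial law, and with $|M(t_0)|\ge\delta-\eta$ for some $t_0\ge0$, satisfies
\[
\lim_{t\to\infty}V(t)=0,\qquad \liminf_{t\to\infty}M(t)\le-(\delta-\eta),\qquad \limsup_{t\to\infty}M(t)\ge\delta-\eta.
\]
\end{theorem}

No relation between the sizes of the two extremist groups is required. Condition~\eqref{e-tail} holds, for instance, when $\Theta=\min(1,r+\zeta)$ and $\zeta$ is exponential with a small enough mean.

\begin{corollary}\label{c-open}
Let $\rho$ satisfy~\eqref{e-tail} and have $r$ in its support. Among the laws on $[-A,A]\times[r,1]$ with threshold law $\rho$, those for which the opinion distribution does not converge contain a non-empty weakly open set.
\end{corollary}

When $r$ is close to $\frac12$ we may take $\delta=\frac12-r$, and $[-A,A]$ is then the whole opinion interval.

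It is not necessary to assume that extreme opinions are initially held by closed-minded peers.

\begin{corollary}\label{c-three}
Let the initial opinion and the threshold be independent. Let the threshold take the values $r$, $r+2\delta-4\eta$, $r+4\delta$ with probabilities $\frac12$, $\frac{1-\sigma}2$, $\frac\sigma2$, and the opinion take the values $-A$, $0$, $A$ with probabilities $a$, $1-a-a^2$, $a^2$. For every small enough $a>0$, the conclusion of Theorem~\ref{t-osc} holds.
\end{corollary}

\begin{remark}
We do not decide whether two threshold values suffice, nor whether oscillations can start from uniformly distributed opinions. We also make no claim about the discretization with finitely many opinion classes used in~\cite{lorenz10}.
\end{remark}

The rest of this section states the steps leading to Theorem~\ref{t-osc}. The parameters are chosen in the order $\eta$, $\sigma$, $\rho$, $\eps$. We always assume that $\eta\le\delta/12$, that $\tau(4\delta)>0$, and that the initial law is $\eps$-admissible with $\eps$ small enough, depending on all the other parameters.

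Positive constants $c,C$ depend only on $w,r,\delta$. Constants $C_\eta$ may also depend on $\eta$, but not on $\sigma$ or $\rho$. We write $o(1)$ for a quantity that tends to zero with $\eps$, uniformly in time and in the solution. By Proposition~\ref{p-trap},
\begin{equation}\label{e-apriori}
|M(t)|\le2\delta,\qquad V(t)\le C\eps,\qquad t\ge0.
\end{equation}

\subsection{Extremists and the forces they exert}

Let $B=A-10\delta/\kappa$ and
\[
\lambda_\pm(u)=\P(\delta-u\le\pm Y<B),\qquad b_\gamma=\P\bigl(|X|<A-10\delta,\ |X-M|>\gamma\bigr).
\]
Up to an integrable error, an extremist with $U_\pm=u$ leaves its group at rate $\lambda_\pm(u)$. The quantity $b_\gamma$ is the mass of the peers that are neither central nor extremist.

\begin{proposition}\label{p-ext}
At all times $e_\pm>0$ and $\bar u_\pm\le C\eps$. For $\gamma\in[\eta/4,\delta]$ and $s\le t$,
\begin{gather}
-1-2\int_s^t\lambda_\pm(\gamma)\ \le\ \log\frac{e_\pm(t)}{e_\pm(s)}\ \le\ 1-\int_s^t\lambda_\pm(0),\label{e-loss}\\
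\int_s^tb_\gamma\le C\gamma^{-2}\Bigl(\eps+\int_s^tF\Bigr).\label{e-bulk}
\end{gather}
\end{proposition}

The force exerted by a group is comparable to its mass times the fraction of the cluster that hears it.

\begin{proposition}\label{p-force}
There is a function $R\ge0$, with $\int_s^tR\le o(1)\,(1+\int_s^tF)$ for all $s\le t$, such that
\begin{align}
F_\pm&\le2\,\tau(\delta\mp M-\eta/2)\,e_\pm+R,\label{e-up}\\
F_\pm&\ge\tfrac{vr}4\,\tau(\delta\mp M+\eta/2)\,e_\pm\qquad\text{if }\pm M\le\delta-\eta.\label{e-low}
\end{align}
\end{proposition}

\subsection{One swing of the cluster}

We measure the balance between the two groups by
\[
L=\log\frac{\tau(3\eta)\,e_+}{\tau(2\delta-4\eta)\,e_-}.
\]
While the cluster stays on the right, the right group is consumed faster than the left one. This eventually forces the cluster to leave. The next proposition fixes $\eta$.

\begin{proposition}\label{p-leave}
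If $\eta$ is small enough, depending only on $w,r,\delta$, then:
\begin{enumerate}
\item If $M\ge\delta-6\eta$ on $[s,t]$, then $L(t)\le L(s)+C_\eta-\int_s^tF$.
\item There is no $s$ such that $M\ge\delta-6\eta$ on $[s,\infty)$.
\end{enumerate}
\end{proposition}

The cluster can retreat only when the right group is very small.

\begin{proposition}\label{p-turn}
Suppose that $M(s)=\delta-\eta$, that $M(t)=\delta-2\eta$, and that $M$ lies between these values on $[s,t]$. Then $L\le\log(16\sigma/(vr))$ at some time in $[s,t]$.
\end{proposition}

A large enough imbalance then carries the cluster to the other side.

\begin{proposition}\label{p-cross}
There is $L_0\in\mathbb R$, depending only on $w,r,\delta,\eta$, such that if $-\delta+\eta<M(s)\le\delta-6\eta$ and $L(s)\le L_0$, then $M(t)=-\delta+\eta$ for some $t>s$.
\end{proposition}

\appendix
\section{Proofs}\label{s-proofs}

\subsection{Proof of Proposition~\ref{p-convex}}

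Split the event in~\eqref{e-main} into $\calT$ and $\calO$, and symmetrize on $\calT$. This gives~\eqref{e-convex}. The choice $\varphi(x)=x$ gives $M'$. For $\varphi(x)=(x-M)^2$ we have $D_\varphi=2vw(x-y)^2$, and the motion of $M$ does not contribute since $\E(X-M)=0$. This gives~\eqref{e-var}.

Opinions differ by at most one, so the last term of~\eqref{e-var} is at most $\P(\calO)\le\P(|X-Y|>r)$, and
\begin{equation}\label{e-2V}
2V=\E(X-Y)^2\le Q+\P(|X-Y|>r).
\end{equation}
Hence~\eqref{e-var2}. Finally $\phi(X^*)=0$ on $\calO$ by~\eqref{e-land}, which gives~\eqref{e-edge}.

\subsection{Proof of Lemma~\ref{l-side}}

In this proof, constants depend on $w,r,\gamma$. It is enough to prove the two bounds under the additional assumption that $V\le\eps_1$ on $[s,t]$, for a small constant $\eps_1$. Indeed, if $\eps_\gamma<\eps_1/(1+C_\gamma)$, then by continuity $V$ cannot reach $\eps_1$.

Write $\xi=X-M$ and $\xi^*=X^*-M$, and let $q=\P(|\xi|>\gamma)\le V/\gamma^2$. Call a peer \emph{attentive} if it is not central and hears all central opinions. Let $\ell$ be the mass of the attentive peers.

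In a pair at distance more than $r$, the larger opinion lies in $(r-A,A]$, and so is within $r$ of every central opinion. Therefore the smaller opinion is not central, and the peer with the larger one is central or attentive. This splits $\calO$ into three events.
\begin{itemize}
\item On $\calO_1$, $X$ is central and $Y<X-r$.
\item On $\calO_2$, $Y$ is central and $X<Y-r$.
\item On $\calO_3$, neither peer is central, and one of them is attentive.
\end{itemize}
With $p_i=\P(\calO_i)$, we have $p_3\le2\ell q$ and $|M'|\le p_1+p_2+p_3$.

\medskip\noindent
1. \emph{The variance.} On $\calO_2$ we have $|\xi|>r-\gamma$ and $|\xi^*|\le|\xi|-v(r-2\gamma)$, so that $\xi^2-(\xi^*)^2\ge vr^2/2$. By~\eqref{e-var},
\[
V'\le-vwQ-\tfrac12vr^2p_2+p_1+2\ell q.
\]
The speaker is within $\gamma/2$ of $M$ with probability at least $\frac12$. A meeting of an attentive listener with such a speaker either belongs to $\calO_2$, or is two-sided with $|X-Y|\ge\gamma/2$. Thus $\ell/2\le p_2+4Q/\gamma^2$. For $\eps_1$ small, we obtain
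\begin{equation}\label{e-a1}
V'\le p_1-c\,(Q+p_2+\ell).
\end{equation}

\medskip\noindent
2. \emph{The mean.} Let $G=\E\max(X,M-2\gamma)$, so that $M\le G\le M+q$. This function of time is Lipschitz. A small change of $M$ does not affect the integrand at central opinions. Hence, almost everywhere, $G'$ is at most $q|M'|$ plus the right-hand side of~\eqref{e-convex} for the convex function $\max(\cdot,M-2\gamma)$ with $M$ frozen.

Two-sided meetings contribute at most zero. On $\calO_1\cup\calO_2$ we have $\xi^*\le\gamma-\kappa r\le-2\gamma$ by~\eqref{e-land}. So the integrand decreases by at least $\gamma$ on $\calO_1$, and does not increase on $\calO_2$. Therefore
\[
G'\le-\gamma p_1+p_3+q|M'|\le-\gamma p_1+Cq\,(p_1+p_2+\ell).
\]
With~\eqref{e-a1}, and $\eps_1$ small, this gives $(G+\gamma V/2)'\le-c\,(p_1+p_2+\ell)$. It follows that
\begin{equation}\label{e-a2}
M(t)\le M(s)+CV(s),\qquad \int_s^t(p_1+p_2+\ell)\le C.
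\end{equation}

\medskip\noindent
3. \emph{Peers that may not hear the cluster.} Let $\psi$ equal $0$ on $(-\infty,-2\gamma]$, equal $1$ on $[-\gamma,\infty)$, and be affine in between. Let $W=\E\,\psi(|\xi|-\Theta)$. Central peers have $\psi=0$, and a peer with $\psi<1$ hears all central opinions. On $\calO_1$ the speaker fails to hear a central opinion. Hence
\[
W\le q\le\ell+W,\qquad p_1\le W.
\]
By~\eqref{e-2V}, $2V\le Q+2q\le Q+2\ell+2W$. So~\eqref{e-a1} yields
\begin{equation}\label{e-a3}
V'\le-cV+CW.
\end{equation}

A central listener ends at $|\xi^*|\le\gamma+v\Theta\le\Theta-2\gamma$, where $\psi=0$. A non-central listener with a central speaker has $|\xi^*|\le|\xi|$. Thus a meeting can increase $\psi$ only if the listener is attentive and the speaker is not central. Treating the motion of $M$ as in Step~2, we get
\[
W'\le\ell q+q|M'|/\gamma\le CV\,(p_1+p_2+\ell).
\]
Let $\overline V(u)=\sup_{[s,u]}V$ for $u\in[s,t]$. By~\eqref{e-a3},
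\[
\overline V(u)\le V(s)+C\sup_{[s,u]}W\le CV(s)+C\int_s^u\overline V\,(p_1+p_2+\ell).
\]
Gr\"onwall's lemma and~\eqref{e-a2} give $\overline V(t)\le CV(s)$.

\subsection{Proof of Proposition~\ref{p-trap}}

Suppose that $|M|\le2\delta$. An opinion with $|x|<A-10\delta$ is then within $r-7\delta$ of $M$. If two such opinions differ by more than $r$, both are at distance more than $7\delta$ from $M$. By Chebyshev's inequality and~\eqref{e-var2},
\begin{equation}\label{e-a4}
V'\le-2vwV+4\P(|X|\ge A-10\delta)+CV^2.
\end{equation}

Let $|M(s)|\le3\delta/2$. Since $\phi$ vanishes on $[-r/2,r/2]$, we have $\Phi(s)\le CV(s)$. Since $\Phi$ is non-increasing, at all later times
\[
\P(|X|\ge A-10\delta)\le\frac{\Phi(s)}{\kappa r-10\delta}\le CV(s).
\]
For $\eps_0$ small, \eqref{e-a4} gives $V\le CV(s)$ up to the first time at which $|M|=2\delta$. Suppose that this time is finite and, say, that $M=2\delta$ then. Apply Lemma~\ref{l-side}, with $\gamma=\delta/2$, from the last previous time at which $M=3\delta/2$. It gives $\delta/2\le CV(s)$, which is false for $\eps_0$ small. This proves the first statement.

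If $A=r$ and, say, $M(s)>3\delta/2$, apply Lemma~\ref{l-side} with $\gamma=\delta/2$ as long as $M\ge3\delta/2$. If $M$ reaches $3\delta/2$, apply the first statement from then on. After decreasing $\eps_0$, this proves the second statement.

\subsection{Proof of Theorem~\ref{t-conv}}

Take $A=r=\frac12$.

\medskip\noindent
1. \emph{The case $\liminf V=0$.} By Proposition~\ref{p-trap}, $V\to0$. Suppose that $M$ does not converge. After a reflection, there are $0<p<p'$ and arbitrarily late intervals on which $M$ goes from $p$ to $p'$ while staying at least $p$. This contradicts Lemma~\ref{l-side} with $\gamma=\min(p,\kappa r/10)$. So the opinion distribution converges to a Dirac mass.

\medskip\noindent
2. \emph{Mass in the right half.} From now on, assume that $V\ge V_0>0$ for all large times. In a pair at distance more than $\frac12$, the larger opinion is positive. So~\eqref{e-var2} gives $V'\le-2vwV_0+4\P(X>0)$. Integrating, we see that every late interval of length $T=1/(vwV_0)$ contains a time at which $\P(X>0)\ge1/(4T)$. By~\eqref{e-persist},
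\begin{equation}\label{e-a5}
\liminf_{t\to\infty}\P(X>0)>0.
\end{equation}
Note also that any two positive opinions form a two-sided pair.

\medskip\noindent
3. \emph{The effective right end.} Let
\[
\beta=\inf\Bigl\{b:\int_0^\infty\P(X>b)\,dt<\infty\Bigr\}\in[0,\tfrac12],\qquad a=\kappa r/4,\qquad k_0=\beta-3a.
\]
On $\calO\cap\{\max(X,Y)\le\beta+a\}$ we have $X^*\le k_0$, by~\eqref{e-land}. Hence, for every $k\ge k_0$,
\[
\frac d{dt}\E(X-k)^+\le-\tfrac12\E[D_k;\calT]-\E[(X-k)^+;\calO]+2\P(X>\beta+a).
\]
The last term is integrable. So $\E(X-k)^+$ converges, and
\begin{equation}\label{e-a6}
\int_0^\infty\Bigl(\E[D_k;\calT]+\E[(X-k)^+;\calO]\Bigr)dt<\infty,\qquad k\ge k_0.
\end{equation}

Suppose that $\E(X-k_0)^+\to0$. Then $\P(X>\beta-2a)\to0$, and by~\eqref{e-a5} the probability of $\{0<Y\le\beta-2a\}$ is eventually bounded below. Such a speaker and a listener with $X>\beta-a/2$ form a two-sided pair, on which $D_{\beta-a}$ is bounded below by~\eqref{e-hinge}. Then~\eqref{e-a6} makes $\P(X>\beta-a/2)$ integrable, contrary to the definition of $\beta$.

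Thus $\E(X-k_0)^+\to3h$ for some $h>0$, and $\P(Y\ge k_0+h)\ge h$ for all large times.

\medskip\noindent
4. \emph{The total force is finite.} If $0<X<k_0+h/3$ and $Y\ge k_0+h$, the pair is two-sided and $D_{k_0+2h/3}$ is bounded below. So $\P(0<X<k_0+h/3)$ is integrable, by~\eqref{e-a6}. On $\calO_-$ the listener has a positive opinion, and therefore
\[
F_-\le\P(0<X<k_0+h/3)+\frac3h\,\E[(X-k_0)^+;\calO]
\]
is integrable. Since $M'=F_+-F_-$ and $M$ is bounded, $F_+$ is integrable too. Hence so is $\P(\calO)$.

\medskip\noindent
5. \emph{Conclusion.} We finish as in~\cite{ggl}. By~\eqref{e-convex}, $\E\,\varphi(X)$ converges for every continuous convex $\varphi$. Polynomials are differences of such functions, so all moments converge, and the opinion distribution has a weak limit $\nu$. By~\eqref{e-var}, $Q$ is integrable. The function $(x-y)^2\mathbf 1_{\{|x-y|<1/2\}}$ is lower semicontinuous and its expectation is at most $Q$, so its integral under $\nu\otimes\nu$ is zero. Distinct points of the support of $\nu$ are thus at distance at least $\frac12$.

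\subsection{Proof of Proposition~\ref{p-ext}}

1. \emph{Integrable errors.} Let
\begin{align*}
j&=\P(\calO,\ |X|\ge B)+\P(\calT,\ X\ge B,\ Y\le3\delta)+\P(\calT,\ X\le-B,\ Y\ge-3\delta),\\
n&=\P(B\le|X|<A-10\delta).
\end{align*}
By~\eqref{e-delta}, $B\ge A-\kappa r/10$. Also $\phi$ is the sum of $(x-k)^+$, with $k=A-\kappa r\ge r/2$, and its mirror image. So~\eqref{e-hinge} and~\eqref{e-edge} give $\Phi'\le-cj$.

An opinion with $|x|<A-10\delta$ is within $r$ of every point of $[-3\delta,3\delta]$, and this interval has mass at least $\frac12$ by~\eqref{e-apriori}. Hence $n\le2j$, and
\begin{equation}\label{e-a7}
\int_0^\infty(j+n)\le C\Phi(0)\le C\eps.
\end{equation}

\medskip\noindent
2. \emph{Balance for a group.} We treat the right group and drop the index $+$. Positivity of $e$ follows from~\eqref{e-persist}. We claim that, for affine $h$,
\begin{equation}\label{e-a8}
\Bigl|\frac d{dt}\E[h(U);Z]+\E[h(U)\lambda(U);Z]\Bigr|\le C\,n\,e\,\sup_{[0,1]}|h|.
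\end{equation}
To see this, use the test function $h(U)\mathbf 1_Z$ in~\eqref{e-main}, and distinguish four kinds of meetings.
\begin{itemize}
\item If neither peer is a right extremist, the listener does not become one.
\item If both are, the meeting is two-sided, the listener stays in the group, and $U$ changes by $v(X-Y)$. The total contribution is zero by antisymmetry.
\item The event that one is a right extremist and the other lies in $[B,A-10\delta)$ has probability at most $2ne$.
\item If one is a right extremist and the other lies below $B$, then $X^*<A-\kappa(A-B)=A-10\delta$. Nobody joins the group, and an extremist listener leaves it exactly when $Y\ge\delta-U$.
\end{itemize}
This proves~\eqref{e-a8}.

Taking $h(u)=1$ and $h(u)=u$, we get
\[
\bar u'\le-\operatorname{Cov}(U,\lambda(U)\mid Z)+Cn\le Cn,
\]
because $\lambda$ is non-decreasing. By~\eqref{e-a7}, $\bar u\le C\eps$.

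\medskip\noindent
3. \emph{Loss of mass.} The choice $h=1$ gives $(\log e)'\le-\lambda(0)+Cn$, and hence the upper bound in~\eqref{e-loss}.

For the lower bound, let $\Psi=\E[1-U/\gamma;Z]=e\,(1-\bar u/\gamma)$, which lies in $[e/2,e]$ for $\eps$ small. We have $(1-u/\gamma)\lambda(u)\le\lambda(\gamma)$ for all $u\ge0$. So~\eqref{e-a8} gives
\[
(\log\Psi)'\ge-2\lambda(\gamma)-Cn/\gamma.
\]
Integrate, and use $\log2+C\eps/\gamma\le1$.

\medskip\noindent
4. \emph{Intermediate peers.} A peer counted in $b_\gamma$ and a peer within $\gamma/2$ of $M$ are at a distance between $\gamma/2$ and $r$. The latter peers have mass at least $\frac12$, so $Q\ge\gamma^2b_\gamma/8$. By~\eqref{e-var}, $V'\le-c\gamma^2b_\gamma+F/(vr)$. Integrating and using~\eqref{e-apriori} gives~\eqref{e-bulk}.

\subsection{Proof of Proposition~\ref{p-force}}

Here and in the rest of the appendix, ``central'' refers to $\gamma=\eta/4$. We treat $F_+$.

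Consider $\calO_+$ with a non-central listener. If $|X|\ge A-10\delta$, the event is counted in $j$. Otherwise the listener is counted in $b_\gamma$, and $Y>X+r>9\delta$. The event $\{Y>9\delta\}$ has probability at most $C\eps$. Hence
\begin{equation}\label{e-a9}
F_+\le\P(\calO_+,\ X\text{ central})+R,\qquad R:=j+C\eps\,b_\gamma.
\end{equation}
The bound on $\int R$ follows from~\eqref{e-a7} and~\eqref{e-bulk}.

On $\calO_+$ with a central listener, $Y>r-3\delta$, so the speaker is a right extremist. Let $U'$ be its value of $U_+$. The right extremists with $U'>\gamma$ have mass at most $e_+\bar u_+/\gamma=o(1)\,e_+$. If $U'\le\gamma$, then $Y\ge A-\gamma$, and the listener must have $\Theta\ge r+\delta-M-2\gamma$. By independence,
\[
\P(\calO_+,\ X\text{ central})\le\bigl(\tau(\delta-M-\eta/2)+o(1)\bigr)e_+.
\]
This value of $\tau$ is at least $\tau(4\delta)>0$, and~\eqref{e-up} follows.

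Now let $M\le\delta-\eta$. A central listener with $\Theta\ge r+\delta-M+\eta/2$ hears all right extremists. Such listeners have mass at least
\[
\tau(\delta-M+\eta/2)-V/\gamma^2\ge\tfrac12\tau(\delta-M+\eta/2),
\]
again because $\tau(4\delta)>0$. A right extremist with $U'\le\gamma$ hears no central opinion, since $M+\gamma<\delta-\gamma$. Such speakers have mass at least $e_+/2$. With $F_+\ge vr\,\P(\calO_+)$, this proves~\eqref{e-low}.

\subsection{Proof of Proposition~\ref{p-leave}}

Assume that $M\ge\delta-6\eta$ on $[s,t]$. Integrals are over this interval unless stated otherwise.

\medskip\noindent
1. \emph{The left group is consumed slowly.} Since $M\ge\delta/2$, we have $\lambda_-(\delta)=\P(-B<Y\le0)\le b_{\delta/4}$. By~\eqref{e-loss} and~\eqref{e-bulk},
\begin{equation}\label{e-a10}
\log\frac{e_-(t)}{e_-(s)}\ge-2-C_1\int F,
\end{equation}
where $C_1$ does not depend on $\eta$.

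\medskip\noindent
2. \emph{The right group is consumed quickly.} Apply~\eqref{e-convex} to $\Gamma=\E(X-\delta)^+$. By~\eqref{e-hinge} and independence, the loss due to two-sided meetings is
\[
\E[D_\delta;\ \calT,\ Y<\delta<X]\le\lambda_+(0)\,\E(\delta-Y)^++j\le\lambda_+(0)\,(6\eta+\sqrt V)+j.
\]
On $\calO_-$ there is a loss only if $X>\delta$. In that case either $X\ge B$, or $\delta<X<B$ and $Y<B-r\le-19\delta$. This loss is therefore at most $j+C\eps\lambda_+(0)$.

On $\calO_+$ there is no loss, and a central listener gains at least $vr-4\delta\ge vr/2$. Using~\eqref{e-a9} and $j\le R$, we obtain for small $\eps$
\[
\Gamma'\ge\tfrac12vrF_+-7\eta\,\lambda_+(0)-3R.
\]
We have $0\le\Gamma\le1$. Also $|\int F_+-\int F_-|\le4\delta$ by~\eqref{e-apriori}, so $\int F_+\ge\frac12\int F-2\delta$. For small $\eps$ it follows that
\[
\int\lambda_+(0)\ge\Bigl(\frac{vr}{28\eta}-1\Bigr)\int F-C_\eta.
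\]
Fix $\eta\le\delta/12$ such that $vr/(28\eta)\ge C_1+2$. The upper bound in~\eqref{e-loss}, together with~\eqref{e-a10}, proves the first statement.

\medskip\noindent
3. \emph{The cluster leaves.} Suppose that $M\ge\delta-6\eta$ on $[s,\infty)$. By~\eqref{e-low}, $F_-\ge\frac{vr}4\tau(4\delta)\,e_-$ there. If $\int_s^\infty F$ were finite, $e_-$ would be bounded below by~\eqref{e-a10}, and so would $F_-$, which is absurd. Thus $\int_s^\infty F=\infty$, and the first statement gives $e_+/e_-\to0$.

By~\eqref{e-up}, $F_+\le F_-/4+R$ from some time $s'$ on. We shall use the implication
\begin{equation}\label{e-a11}
F_+\le F_-/4+R\quad\Longrightarrow\quad M'\le-F/2+2R.
\end{equation}
For small $\eps$ it gives $M(t)\le M(s')+1-\frac14\int_{s'}^tF\to-\infty$, a contradiction.

\subsection{Proof of Proposition~\ref{p-turn}}

Integrals are over $[s,t]$. On this interval, Proposition~\ref{p-force} and~\eqref{e-tail} give
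\[
F_+\ge\tfrac{vr}4\,\tau(3\eta)\,e_+,\qquad F_-\le2\sigma\,\tau(2\delta-4\eta)\,e_-+R.
\]
Since $\int F_--\int F_+=\eta$, we have $\int F_-\ge\eta$ and $\int F\le2\int F_-$. So $\int R\le\frac12\int F_-$ for small $\eps$, and
\[
\tfrac{vr}4\int\tau(3\eta)\,e_+\le\int F_+\le\int F_-\le4\sigma\int\tau(2\delta-4\eta)\,e_-.
\]
This could not hold if $\exp(L)>16\sigma/(vr)$ throughout $[s,t]$.

\subsection{Proof of Proposition~\ref{p-cross}}

Let $t^*\le\infty$ be the first time $t>s$ at which $M(t)\notin(-\delta+\eta,\delta-5\eta)$ or $\int_s^tF=1$.

On $[s,t^*)$ we have $\lambda_-(\eta/4)\le b_{\eta/4}$. By~\eqref{e-loss} and~\eqref{e-bulk},
\[
e_-(t)\ge\exp(-C_\eta)\,e_-(s),\qquad L(t)\le L_0+C_\eta,\qquad s\le t<t^*.
\]
On the same interval, Proposition~\ref{p-force} gives
\[
F_-\ge\tfrac{vr}4\,\tau(2\delta-4\eta)\,e_-,\qquad F_+\le2\tau(3\eta)\,e_++R\le\frac{8\exp(L)}{vr}\,F_-+R.
\]
The first inequality bounds $F$ below, so $t^*<\infty$.

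Choose $L_0$ such that $8\exp(L_0+C_\eta)\le vr/4$. By~\eqref{e-a11},
\[
M(t^*)-M(s)\le-\tfrac12\int_s^{t^*}F+o(1).
\]
For small $\eps$ this excludes $M(t^*)=\delta-5\eta$. The left-hand side is at least $-2\delta$, so it also gives $\int_s^{t^*}F\le4\delta+o(1)<1$. The only remaining possibility is $M(t^*)=-\delta+\eta$.

\subsection{Proof of Theorem~\ref{t-osc}}

Take $\eta$ and $C_\eta$ from Proposition~\ref{p-leave}, and $L_0$ from Proposition~\ref{p-cross}. Choose $\sigma$ such that
\[
\log\frac{16\sigma}{vr}+C_\eta\le L_0,\qquad \frac{16\sigma}{vr}\le\frac16.
\]

By symmetry, assume that $M(t_0)\ge\delta-\eta$. By Proposition~\ref{p-leave}, there is a first time $t_1>t_0$ with $M(t_1)=\delta-6\eta$. The interval $[t_0,t_1]$ contains an interval as in Proposition~\ref{p-turn}, and hence a time $s_1$ with $L(s_1)\le\log(16\sigma/(vr))$. Proposition~\ref{p-leave} on $[s_1,t_1]$ gives $L(t_1)\le L_0$. By Proposition~\ref{p-cross}, $M$ later takes the value $-\delta+\eta$.

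The mirror argument brings $M$ back to $\delta-\eta$, and so on. The successive times tend to infinity, because $|M'|\le1$. This proves the two statements about $M$.

Let $s_1<s_2<\cdots$ be the times provided by Proposition~\ref{p-turn} and its mirror image in the successive swings. Since $\tau(2\delta-4\eta)\le\tau(3\eta)$, we have $e_+(s_i)\le e_-(s_i)/6$ for odd $i$, and $e_-(s_i)\le e_+(s_i)/6$ for even $i$. By~\eqref{e-loss}, $e_\pm(t)\le3e_\pm(s)$ whenever $s\le t$. Hence $\max(e_+,e_-)$ is at least halved between $s_i$ and $s_{i+1}$, and $e_\pm(t)\to0$. By~\eqref{e-a4} and~\eqref{e-apriori}, $V'\le-vwV+4(e_++e_-)$. So $V\to0$.

\subsection{Proof of Corollary~\ref{c-open}}

Start with all opinions at $\delta-\eta/2$. Move each peer with $\Theta<r+\eps/2$ to $A$ with probability $a$, and to $-A$ with probability $a$. Such peers have positive mass, since $r$ is in the support of $\rho$. For small $a>0$, the resulting law satisfies
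\[
\delta-\eta<M<\delta,\qquad V<\eps,\qquad e_\pm>0,\qquad \bar u_\pm<\eps.
\]
It gives no mass to the opinions $\pm(A-10\delta)$, so all these quantities are weakly continuous at this law. Theorem~\ref{t-osc} therefore applies, with $t_0=0$, on a neighborhood of it.

\subsection{Proof of Corollary~\ref{c-three}}

We have $\tau(4\delta)=\tau(2\delta-3\eta)=\sigma/2$ and $\tau(2\delta-4\eta)=\frac12$, so~\eqref{e-tail} holds. Let $\eps$ be small enough for Theorem~\ref{t-osc} and Proposition~\ref{p-cross}, and fix $T$ with $\exp(-T)<\eps$. The following estimates are uniform on $[0,T]$ as $a\to0$.

Since $\frac d{dt}\P(X\ne0)\le\P(Y\ne0)$, we have $\P(X\ne0)=O(a)$. Hence $M$ and $V$ are $O(a)$.

The atom at $(A,\theta)$ receives no mass, and decays at the relative rate $\P(A-\theta\le Y<A)$. This rate is $O(a)$ for $\theta=r$. It is $1-O(a)$ for the other two thresholds, which exceed $A$.

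A move can end in $[A-10\delta,A)$ only if one peer is a right extremist and the other has opinion at least $B>0$. Such moves have rate $O(a)\,e_+$. So $e_+\le(1+O(a))\,e_+(0)$, and the mass of $[A-10\delta,A)$ is $O(a)\,e_+(0)$. The same holds on the left. Consequently
\[
\bigl(\tfrac12-O(a)\bigr)e_\pm(0)\le e_\pm(T)\le\bigl(1+O(a)\bigr)e_\pm(0),\qquad \bar u_\pm(T)\le\exp(-T)+O(a).
\]

For small $a$, the law $m(T)$ is thus $\eps$-admissible, and $M(T)\in(-\delta+\eta,\delta-6\eta]$. Moreover $e_+(T)/e_-(T)=O(a)$, so $L(T)\le L_0$. Apply Proposition~\ref{p-cross}, and then Theorem~\ref{t-osc}, to the solution started from $m(T)$.

\end{document}
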